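\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Return from random-field to classical critical exponents in ferroelastic crystals such as As-doped TbVO$_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using a renormalization-group expansion directly in three dimensions we have calculated the critical behaviour of a tetragonal-orthorhombic transition in weak random strain fields. The Ising-like exponents predicted for this problem, and reported in As-doped TbVO$_4$, are not asymptotic. The crystal has two soft directions, and the random distortions along each one stiffen the other. This produces an infinite sequence of crossovers, each of which halves the expansion parameter. The limiting exponents are $\beta=1/2$, $\gamma=1$ and $\delta=3$, with no logarithmic factors. The correlation length $\xi$ has no exponent: as the reduced temperature $t$ tends to zero, $\ln\xi/\ln(1/t)$ oscillates between $2/3$ and $7/6$. The crossover equation of state is found in closed form to first order, and shows a temporary shift of the effective exponents towards Ising values.
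\end{abstract}

\maketitle

The critical behaviour of the random-field Ising model (RFIM) with short-range interactions is now fairly well understood. Perturbation theory lowers the effective dimension by two~\cite{AIM,PS}, but simulations and functional renormalization show that this fails below about five dimensions, and they supply the exponents for $d=3$~\cite{Fytas,Tarjus}. Much less is known when the order parameter is an elastic strain, as it is in cooperative Jahn-Teller compounds and electronic nematics. In a pure crystal of this kind only the acoustic modes near certain lines in reciprocal space become soft, and the exponents are classical~\cite{Cowley,Folk,KS}.

Substitutional impurities add a random field that acts on these soft modes. (The incompatible strains of dislocations, by contrast, couple to noncritical modes~\cite{Meese}.) The renormalization-group analysis of Toh~\cite{Toh}, as summarized in Ref.~\cite{Choo}, predicts that the exponents then become close to those of the pure $d=3$ Ising model. Choo, Schriemer and Taylor~\cite{Choo} measured $\beta=0.31\pm0.03$, $\gamma=1.22\pm0.07$ and $\delta=4.2\pm0.7$ in TbVO$_4$ with 15\% As, and interpreted these values as a reduction of the effective dimension from 5 to 3. A later x-ray study at a similar composition found a classical order parameter~\cite{Rule}. The closest recent calculation is that of Chen and Toner~\cite{Chen}, for a disordered smectic with one soft direction. They found a stable nonclassical fixed point with $\beta=\frac12-\frac29\epsilon+O(\epsilon^2)$, where $\epsilon=\frac72-d$.

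At such a fixed point, wave numbers across the soft line scale roughly as the square of those along it. A crystal, however, has two soft lines, and each lies in a hard direction of the other. We show here that their coupling destroys the fixed point and makes the problem tractable in $d=3$. For weak disorder the expansion parameter remains small at all temperatures and vanishes at the transition, so the exponents follow without extrapolation in $\epsilon$. The calculation is a perturbative renormalization-group analysis in which higher orders are estimated by power counting; it is not a mathematically rigorous construction. Nonperturbative rare-region effects are neglected, as they normally are when the coupling flows to zero.

The order parameter is the shear $\phi=\partial_xv_y+\partial_yv_x$, where $\mathbf v$ is the displacement. After the other strains have been eliminated, the coarse-grained Hamiltonian is
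\begin{equation}
H=\int d^3x\left[\frac r2\phi^2+\frac K2(\nabla\phi)^2+\frac u{4!}\phi^4-(\sigma+h)\phi\right]
+\frac12\int_{\mathbf q}D(\hat{\mathbf q})|\phi_{\mathbf q}|^2 .
\label{H}
\end{equation}
Here $\int_{\mathbf q}=\int d^3q/(2\pi)^3$ extends to a cutoff $\Lambda$, $r$ is linear in temperature, $u>0$, and $\sigma$ is the ordering field. The random field $h$ is Gaussian, with zero mean and covariance $\Delta\,\delta(\mathbf x-\mathbf x')$. The elastic kernel $D$ is positive except along the $x$ and $y$ axes. Near the $y$ axis $\phi\simeq\partial_yv_x$. The same displacement produces the strains $e_1=\partial_xv_x$ and $e_5=\partial_zv_x$, while $e_2$ relaxes to $-c_{12}e_1/c_{11}$. Hence
\begin{equation}
D\simeq\frac{c\,q_x^2+c_{44}q_z^2}{q_y^2},\qquad c=c_{11}-\frac{c_{12}^2}{c_{11}},
\label{D}
\end{equation}
and similarly near the $x$ axis with $x$ and $y$ interchanged. Cubic anharmonic terms will be added later.

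The most singular graphs of a random-field problem are tree graphs whose factors of $h$ are averaged in pairs~\cite{AIM,PS}. They are built from the averaged susceptibility $G(\mathbf q)$ and the correlation function $C=\Delta G^2$. To two loops, with full propagators and $\langle\phi\rangle=0$,
\begin{equation}
\begin{split}
G^{-1}(\mathbf q)&=r+Kq^2+D(\hat{\mathbf q})+\frac u2\int_{\mathbf q'}C(\mathbf q')-S(\mathbf q),\\
S(\mathbf q)&=\frac{u^2}2\int_{\mathbf q_1}\int_{\mathbf q_2}C(\mathbf q_1)C(\mathbf q_2)G(\mathbf q-\mathbf q_1-\mathbf q_2).
\end{split}
\label{Dyson}
\end{equation}
Near either soft line we write $G^{-1}=E(k)+D$, where $k$ is the wave number along the line. The inverse uniform susceptibility is $R=1/\chi=E(0)$. Integrating $C$ across one line with Eq.~(\ref{D}) gives
\begin{equation}
\int_{\mathbf q}^{\rm line}C=\Theta\int_{-\infty}^{\infty}\frac{k^2\,dk}{4\pi^2E(k)},
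\qquad \Theta=\frac{\Delta}{2\sqrt{c\,c_{44}}}.
\label{line}
\end{equation}
This is the one-loop integral of the pure $d=3$ Ising model at temperature $\Theta$, which explains why Ising-like behaviour appears in lowest order.

The new effect is in $S$. Take $\mathbf q=(p,0,0)$ on the $x$ line, and let $S_y(p)$ be the part of $S$ in which all three internal wave vectors are near the $y$ line. Their $y$ components satisfy $k_1+k_2+k_3=0$. We write $G=\int_0^\infty ds\,e^{-s/G}$ and $C=\Delta\int_0^\infty ds\,s\,e^{-s/G}$, and define $Q=\sum_ik_i^2/s_i$. The four transverse integrals are then Gaussian, and together they give
$(k_1k_2k_3)^2e^{-cp^2/Q}/(16\pi^2c\,c_{44}s_1s_2s_3Q)$. Therefore
\begin{equation}
S_y(p)=\frac{u^2\Theta^2}{32\pi^4}\int dk_1dk_2\int d^3s\,\frac{(k_1k_2k_3)^2}{s_3Q}
\exp\left[-\sum_is_iE(k_i)-\frac{cp^2}Q\right].
\label{Sy}
\end{equation}
This decreases with $|p|$ for any positive $E$, so it makes a wave along $x$ stiffer than a uniform shear. The reason is that the frozen distortions on the $y$ line are thin plates normal to $y$, which modulate the local modulus. A uniform shear can concentrate in the softer plates. A wave along $x$ that is shorter than the width of the plates cannot do so without straining the stiff elastic constants.

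To evaluate Eq.~(\ref{Sy}) we put $E(k)=M+Kk^2$ in the integrand. The constant $M$ will be found self-consistently and is not assumed to equal $R$. Consider first $p=0$ and wave numbers well above $k_M=(M/K)^{1/2}$. Set $\omega_i=s_iKk_i^2$ and symmetrize in the three indices. The $(k_1,k_2)$ plane divides into six sectors, in each of which the $|k_i|$ are $k$, $ak$ and $(1-a)k$, with $0<a<1$ and measure $k\,dk\,da$. Equation~(\ref{Sy}) becomes $\kappa\int dk/k$, where
\begin{equation}
\kappa=\frac{Ju^2\Theta^2}{32\pi^4K^3},\qquad
J=2\int_0^1da\left\langle\frac{\omega_1^{-1}+a^2\omega_2^{-1}+(1-a)^2\omega_3^{-1}}
{\omega_1^{-1}+a^4\omega_2^{-1}+(1-a)^4\omega_3^{-1}}\right\rangle ,
\label{kappa}
\end{equation}
and the average is over $\omega_i>0$ with weight $e^{-\omega_1-\omega_2-\omega_3}$. The fraction equals 1 plus two positive terms, proportional to $\omega_2^{-1}$ and $\omega_3^{-1}$. Each increases if the other of these two variables is dropped from the denominator. Since $\rho=\omega_1/\omega_2$ has probability density $(1+\rho)^{-2}$,
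\begin{equation}
2<J<2+4\int_0^1da\int_0^\infty\frac{(a^2-a^4)\,\rho\,d\rho}{(1+\rho)^2(1+a^4\rho)}
=\frac{\pi^2}2-2<2.94 .
\label{J}
\end{equation}

For general $p$ we measure $k_i$ in units of $k_M$ and $s_i$ in units of $1/M$, which gives
\begin{equation}
\begin{split}
&S_y(0)-S_y(p)=\kappa\,F(cKp^2/M^2),\\
&F(\zeta)=\frac1J\int dk_1dk_2\int d^3s\,\frac{(k_1k_2k_3)^2}{s_3Q}\,
e^{-\sum_is_i(1+k_i^2)}\left(1-e^{-\zeta/Q}\right).
\end{split}
\label{F}
\end{equation}
At large $k$ we have $Q\sim k^4$, so the last factor cuts off the logarithmic integral at $k\sim\zeta^{1/4}$. The slope $F'(0)$ is positive and finite. To see this use $k_3^2/s_3\le Q$ and $1/Q\le s_j/k_j^2$, where $|k_j|$ is the largest of the three wave numbers. The $s$ integral in $F'(0)$ is then bounded by $\min(k_j^2,k_j^{-4})$, which is integrable over the plane. Thus
\begin{equation}
F(\zeta)\simeq F'(0)\,\zeta\quad(\zeta\ll1),\qquad
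F(\zeta)=\tfrac14\ln\zeta+O(1)\quad(\zeta\gg1).
\label{limits}
\end{equation}
In the part of $S$ whose internal lines are on the same soft line as $\mathbf q$, the elastic constants can be scaled out with the transverse wave numbers. That part varies by $\kappa$ times a function of the scaled wave vector, which grows only logarithmically and contains no large parameter. Hence
\begin{equation}
E(p)=R+Kp^2+\kappa F(cKp^2/M^2)+O\!\left[\kappa\ln(1+p^2/k_M^2)\right].
\label{E}
\end{equation}

For $p\sim k_M$ the argument of $F$ is of order $c/M\gg1$. Equation~(\ref{E}) then has the assumed form, with
\begin{equation}
M=R+\frac\kappa4\ln\frac cM ,
\label{M}
\end{equation}
and an error of order $\kappa(1+|\ln(p/k_M)|)$. As the crystal is cooled to $R=0$, $M$ does not vanish. It decreases continuously to a value $P$ given by
\begin{equation}
P=\frac{\kappa L}4,\qquad L=\ln\frac cP .
\label{P}
\end{equation}
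Weak disorder means small $\kappa$ and therefore large $L$. The error in the assumed form of $E$ is then of relative order $1/L$, and to this accuracy $M=R+P$. The usual dimensionless coupling of the $d=3$ Ising theory, with temperature $\Theta$ and mass term $M$, never exceeds
\begin{equation}
g=\frac{3u\Theta}{16\pi K^{3/2}P^{1/2}}=\frac{3\pi}{\sqrt{2JL}} .
\label{g}
\end{equation}
With one soft line the coupling would reach order unity at $R\sim\kappa$. With two it stops growing at $R\sim P\gg\kappa$, while it is still small. The logarithm in Eq.~(\ref{P}) comes from wave numbers between $k_*=(P/K)^{1/2}$ and $k_*e^{L/4}$, and these must lie below the cutoff. The conditions for the calculation are therefore
\begin{equation}
L\gg1,\qquad \sqrt{cP}\ll K\Lambda^2 ,
\label{cond}
\end{equation}
and both hold for sufficiently small $\Delta$.

Since $g^2L$ is of order unity, we must check that no omitted graph carries a further factor of $L$. Cutting the $C$ lines of a graph for a linear or nonlinear susceptibility leaves a tree of $G$ lines. The wave vectors of the $C$ lines can thus serve as loop variables. Each is distributed over the two soft lines with the weight in Eq.~(\ref{line}), and $G\le1/E$. An extra loop at wave number $k$ then costs a factor of order $u\Theta k^3/E(k)^2$. At $R=0$ this is of order $gk_*/k$ above $k_*$, and $g(k/k_*)^3(P/E)^2$ below it. It peaks near $k_*$ throughout the range
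\begin{equation}
k>\Lambda'=P/\sqrt{cK}=k_*e^{-L/2},
\label{Lambda}
\end{equation}
in which $E\gtrsim\kappa$. Smaller wave numbers are treated below.

An $\ell$-loop self-energy graph accordingly scales as $k^{2-\ell}$ above $k_*$. As in ordinary three-dimensional $\phi^4$ theory, only the two graphs already summed in Eq.~(\ref{Dyson}) fail to converge at large $k$. Those with $\ell\ge3$ are $O(g^\ell P)$, with no factor $L$. The relative correction to $u$ is $O(g)$, and that to $\Delta$, from three $C$ lines, is $O(g^2)$.

There remain the graphs in which a $G$ line carries wave numbers $k$ and $k'<k$ from different soft lines. By Eq.~(\ref{D}) this line is soft only if $k'\lesssim k[E(k)/c]^{1/2}$. For $k'\sim k_*$ this requires $k\gtrsim k_*e^{L/4}$. Reducing $k'$ gains a factor $k'^{-1/2}$ in the loop at $k$, but loses at least a factor $k'$ in phase space. Apart from the insertions (\ref{Sy}), which are contained in $G$, such graphs are therefore smaller by $e^{-L/4}$. In particular, the part of $S$ with one $C$ on each line is a constant, which shifts $r$, plus a term of order $\kappa e^{-L/4}$ varying on the scale $k_*$. This justifies its omission from Eq.~(\ref{E}).

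The equation of state now follows from one loop. For a mean strain $m$ we have $\sigma/m=r+um^2/6+(u/2)\int_{\mathbf q}C$. By Eq.~(\ref{line}) the two lines together give $\int_{\mathbf q}C={\rm const}-\Theta M^{1/2}/(2\pi K^{3/2})$. Writing $\tau=r-r_c\propto t$ for the distance from the transition, we obtain
\begin{equation}
\frac\sigma m=\tau+\frac{um^2}6-\frac{4g}3\left[\sqrt{P\left(P+\tau+\tfrac12um^2\right)}-P\right],
\label{eos}
\end{equation}
with corrections of order $g^2(|\tau|+um^2)$.

When $R\ll P$ the modes with $k>\Lambda'$ are no longer critical and can be integrated out. Their contribution to the self-energy is regular for $q\ll\Lambda'$, so $D$ is unchanged. The remaining modes are described by Eq.~(\ref{H}) again, with cutoff $\Lambda'$ and new parameters. We read $\tau'$ and $u'$ from the expansion of Eq.~(\ref{eos}), and $K'$ from Eqs.~(\ref{limits}) and (\ref{E}):
\begin{equation}
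\begin{gathered}
\frac{\tau'}\tau=1-\frac{2g}3+O(g^2),\qquad \frac{u'}u=1-2g+O(g^2),\qquad
\frac{\Delta'}\Delta=1+O(g^2),\\
\frac{K'}K=F'(0)\frac{\kappa c}{P^2}\,[1+O(g)]=4F'(0)\frac{e^L}L\,[1+O(g)].
\end{gathered}
\label{step}
\end{equation}
Only $K$ changes substantially. The loop factor of the new theory is very small at its cutoff but grows as $1/k$, so the whole calculation has to be repeated. Since $Le^L=4c/\kappa$ and $\kappa\propto u^2\Theta^2/K^3$, the next step has
\begin{equation}
L'=4L-3\ln L+O(1).
\label{L}
\end{equation}
Moreover $K'\Lambda'^2\simeq F'(0)\kappa$, so $\sqrt{cP'}/(K'\Lambda'^2)$ equals $e^{-L}$ up to powers of $L$. Both conditions (\ref{cond}) are thus reproduced, and they improve from then on.

The elimination also generates terms that are absent from Eq.~(\ref{H}), such as $\phi^6$, higher gradients and a random part of $r$. The eliminated modes depend on the remaining field through $u\phi^2/P$ and $q/\Lambda'$. By the power counting above, the term with $2j$ fields in the $N$th cumulant of their energy density has a coefficient at most of order $(P^2/u)(\Delta/P)^{N-1}(u/P)^j$. To compete with the retained terms at wave number $k$, it would need this size with $E(k)$ in place of $P$. Its relative weight is therefore $(E/P)^{N+j-3}$, with a factor $(k/\Lambda')^2$ for each extra pair of gradients. Every new term is consequently suppressed at least as $(k/\Lambda')^2$, which is negligible by the second of conditions (\ref{cond}) for the new theory. The one-loop self-energy has a single vertex, so there these terms give only a shift of $r$ and a negligible change in $K'$.

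Thermal fluctuations add $TG$ to $C$. Their relative weight is $TE/\Delta$, so after the first step they are suppressed in the same way. In the first step their only cumulative effect comes from the graph with three thermal lines, which is also present in the pure crystal. The integration leading to Eq.~(\ref{Sy}) shows that it varies as $p^2\ln(1/p)$. It makes $K$ slowly varying, and so alters only the starting values of the recursion.

We label the steps by $n=0,1,\dots$. For large $L_0$, Eq.~(\ref{L}) gives $L_{n+1}>3L_n$. The sum of $(\ln L_n)/L_n$ then converges, so $L_n/4^n$ tends to a positive limit. By Eq.~(\ref{g}),
\begin{equation}
g_{n+1}/g_n\to\tfrac12,\qquad \sum_ng_n=O(g_0).
\label{sum}
\end{equation}
The infinite products generated by the first line of Eq.~(\ref{step}) therefore converge. Thus $\tau_n/\tau_0$, $u_n$ and $\Delta_n$ tend to positive limits $Z$, $u_\infty$ and $\Delta_\infty$, and Eq.~(\ref{eos}) tends to $\sigma=Z\tau_0m+u_\infty m^3/6$. For $P_n<R<P_{n-1}$ the relative error in each coefficient is $O(g_{n-1})$, which is $O([\ln(c/R)]^{-1/2})$. It follows that $m/|t|^{1/2}$ below the transition, $\chi t$ above it, and $\sigma/m^3$ on the critical isotherm all have finite nonzero limits. That is,
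\begin{equation}
\beta=\tfrac12,\qquad\gamma=1,\qquad\delta=3 .
\label{exps}
\end{equation}

The correlations are far from classical. Define $\xi$ for $t>0$ by the half width of the susceptibility along a soft line, $E(1/\xi)=2R$. Equations~(\ref{limits}) and (\ref{E}) give, up to powers of $L_n$,
\begin{equation}
\xi\sim
\begin{cases}
(K_n/R)^{1/2}, & P_n<R<\kappa_{n-1},\\
\Lambda_{n+1}^{-1}\exp(-2R/\kappa_n), & \kappa_n<R<P_n .
\end{cases}
\label{xi}
\end{equation}
Long intervals with $\xi\propto t^{-1/2}$ thus alternate with short ones in which $\xi$ grows by a factor $e^{L_n/2}$. Because $u_n$ and $\Delta_n$ converge, Eqs.~(\ref{kappa}) and (\ref{P}) give $\ln K_n=L_n/3+O(\ln L_n)$. In a long interval $\ln(1/t)$ runs from about $L_n/4$ to $L_n$, and
\[
\frac{\ln\xi}{\ln(1/t)}\simeq\frac12+\frac{L_n}{6\ln(1/t)}
\]
falls from $7/6$ to $2/3$. In the following short interval it climbs back. Hence
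\begin{equation}
\liminf_{t\to0^+}\frac{\ln\xi}{\ln(1/t)}=\frac23,\qquad
\limsup_{t\to0^+}\frac{\ln\xi}{\ln(1/t)}=\frac76 ,
\label{nu}
\end{equation}
and the exponent $\nu$ does not exist. Successive crossovers occur at $t_{n+1}\sim t_n^4$, up to logarithmic factors.

A real crystal also has the anharmonic energy $\frac12\lambda(e_1+e_2)\phi^2$, which by power counting is as relevant as $u$~\cite{Chen}. It might be expected to couple the two lines at one loop and so overwhelm Eq.~(\ref{Sy}), but a symmetry prevents this. Let $\phi_1(x)$ be a shear wave along $x$, and let $v$ be the displacement $v_x$ of the modes near the $y$ line. After $e_2$ has been eliminated their energy density is
\begin{equation}
\frac c2\left[\partial_xv+\frac b2(\phi_1+\partial_yv)^2\right]^2+\frac{c_{44}}2(\partial_zv)^2
+\frac K2(\partial_y^2v)^2+V(\phi_1+\partial_yv)-h\,\partial_yv .
\label{cubic}
\end{equation}
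Here $b=\lambda/(c_{11}+c_{12})$ and $V=r\phi^2/2+u\phi^4/4!$, with $u$ reduced by $6\lambda b$. The substitution
\begin{equation}
v(x,y,z)=\tilde v\Big(x,\;y-b\!\int^x\!\phi_1,\;z\Big)-\frac b2\int^x\!\phi_1^2
\end{equation}
removes $\phi_1$ from the first term. It is a local form of the rotational invariance familiar from smectic elasticity~\cite{GP}. It preserves volume, and hence the distribution of $h$. Apart from a total derivative, the only remaining term linear in $\phi_1$ is $u\phi_1(\partial_y\tilde v)^3/6$, so Eq.~(\ref{Sy}) is still the leading $p$-dependent coupling between the lines.

A one-loop coupling now requires two of the suppressed vertices generated in the previous step. At $k=k_*e^{L/4}$ the unsuppressed graph would be of order $gPe^{L/4}$, and each vertex costs $(k/\Lambda)^2\lesssim e^{-L/4}$ up to powers of $L$, so the result is negligible. Thus $\lambda$ adds only relative corrections $O(g_n)$ to the parameters at each step, now including $c$ and $\lambda$, and these are summable. A similar coupling to $e_3$, which the soft modes do not produce at leading order, changes the Landau coefficient of the uniform strain. Equations~(\ref{exps}) and (\ref{nu}) therefore hold for weak disorder whenever the Landau transition of the free crystal is of second order. The numerical coefficients in Eq.~(\ref{eos}) assume that the cubic couplings are weak.

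Experiments measure slopes of log-log plots over a limited range. To first order in $g$, logarithmic differentiation of Eq.~(\ref{eos}) gives
\begin{equation}
\begin{gathered}
\beta_{\rm eff}=\tfrac12-g\,\psi(2|\tau|/P),\qquad
\gamma_{\rm eff}=1+g\,\psi(\tau/P),\qquad
\delta_{\rm eff}=3+6g\,\psi(um^2/2P),\\
\psi(X)=\frac23\,\frac{\sqrt{1+X}-1}{\sqrt{1+X}\,\big(\sqrt{1+X}+1\big)} .
\end{gathered}
\label{eff}
\end{equation}
The function $\psi$ vanishes at small and large $X$ and has its maximum, $\frac23(3-2\sqrt2)$, at $X=2+2\sqrt2$. It exceeds half this value over more than two decades, so data near the maximum will resemble a nonclassical power law. With Eq.~(\ref{g}) the extreme values are
\begin{equation}
\tfrac12-\beta_{\min}=\gamma_{\max}-1=\frac{\delta_{\max}-3}6
=\frac{\sqrt2\,\pi(3-2\sqrt2)}{\sqrt{JL}}\simeq\frac{0.76}{\sqrt{JL}} .
\label{peak}
\end{equation}
The size of the shift depends on the strength of the disorder only through $L$, which is fixed by the position of the crossover.

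For these three quantities the measurements of Ref.~\cite{Choo} give $0.19\pm0.03$, $0.22\pm0.07$ and $0.20\pm0.12$. The $d=3$ Ising exponents~\cite{LGZJ} give $0.17$, $0.24$ and $0.30$. If the maximum is placed at $t\approx0.015$, within the fitted range, and $c$ is assumed to be between 1 and 50 times $d\tau/dt$, then $L\approx6$--$10$. Equations~(\ref{J}) and (\ref{peak}) give a common shift of $0.14$--$0.22$. This agreement is only indicative. These values of $L$ correspond to $g$ between 1 and 2, outside the controlled range, and the reported change of slope near $t=0.024$ is more abrupt than Eq.~(\ref{eff}) allows. The comparison does show that the existing exponents cannot distinguish a temporary shift from an Ising fixed point. A fall of $\gamma_{\rm eff}$ back towards 1, at least a decade closer to the transition, would do so. So would diffuse scattering along a soft line with the two-scale profile $\Delta/E(p)^2$ given by Eq.~(\ref{E}).

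Our derivation of Eqs.~(\ref{exps}) and (\ref{nu}) requires weak disorder, but a scaling argument suggests that stronger disorder cannot restore the Ising-like fixed point. Suppose that each line were at an interacting fixed point, with $E\propto k^{2-\eta}$ and transverse wave numbers scaling as $k^z$, $z>1$. The self-energy due to the $y$ line, evaluated at $(p,0,0)$, would vary as $|p|^{(2-\eta)/z}$. This dominates the assumed $|p|^{2-\eta}$ on the $x$ line. The supposition is therefore inconsistent unless the amplitude of this term, which is positive in Eq.~(\ref{F}), vanishes accidentally. The reduction of the effective dimension from 5 to 3 is correct at one loop, as Eq.~(\ref{line}) shows, and it describes the initial departure from classical behaviour. It fails at two loops, where the second soft line intervenes and returns the thermodynamic exponents to their classical values.

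\end{document}
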